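# Young's axioms without regularity and with finitely many voters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubboloni and Gori proved that on "regular" domains of networks or preference profiles, neutrality, consistency and cancellation leave only three rules: maximize the net outdegree, minimize it, or select everything. We prove this for every invariant network domain closed under addition, and we determine exactly how far neutrality can be weakened to a subgroup. We then treat domains that are not closed under addition. The theorem holds for networks with bounded capacities, in particular for digraphs. It also holds for every sufficiently large *finite* set of voters. With $m$ alternatives, the number of voters from which it always holds is $m^{(3/2+o(1))m}$ for the Borda rule and $m^{(1/2+o(1))m}$ for approval voting.

## 1. Introduction

### Setting

Let $A$ be a set of $m\ge2$ alternatives. A *network* $N$ assigns a rational capacity $N(x,y)$ to each ordered pair of distinct alternatives. Its margins and net outdegrees are
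$$\mu_N(x,y)=N(x,y)-N(y,x),\qquad \delta_N(x)=\sum_{y\ne x}\mu_N(x,y).$$
Note that $\sum_x\delta_N(x)=0$. The network is *symmetric* if $\mu_N=0$. Permutations act by $(gN)(gx,gy)=N(x,y)$.

A *rule* $F$ on a domain $D$ assigns a nonempty subset of $A$ to each element of $D$. For $G\le \mathrm{Sym}(A)$, the axioms are as follows.

- **$G$-neutrality:** $D$ is $G$-invariant and $F(gN)=gF(N)$ for all $g\in G$. *Neutrality* is the case $G=\mathrm{Sym}(A)$.
- **Consistency:** $F(N+N')=F(N)\cap F(N')$ whenever $N,N',N+N'\in D$ and the intersection is nonempty.
- **Cancellation:** $F(N)=A$ whenever $\mu_N=0$.

The rules $O=\arg\max\delta$, $I=\arg\min\delta$ and $T\equiv A$ satisfy the axioms. We say that *the trichotomy holds on $D$* if every neutral, consistent rule on $D$ with cancellation is the restriction of $O$, $I$ or $T$.

A *profile* $p$ assigns a ballot (a binary relation on $A$) to each of $|p|\ge1$ voters. Its network counts, for each pair $(x,y)$, the ballots containing that pair. This defines $\mu_p,\delta_p,O,I,T$ for profiles. The axioms are the same, with $+$ denoting the union of profiles on disjoint sets of voters. A *copy* of a profile is obtained by renaming its voters. Anonymity is never assumed. On linear orders $O$ is the Borda rule, and on approval ballots (dichotomous orders) it is approval voting.

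### Previous results

Young [17] characterized the Borda rule by these axioms and *faithfulness*, which says that a lone voter's top alternatives are selected. Hansson and Sahlquist [9] gave another proof. Fishburn [7] proved the analogue for approval voting.

The most general version I know is that of Bubboloni and Gori [6, Theorems A1 and B1]: the trichotomy holds on every *regular* domain. A regular domain is permutation invariant, is closed under addition, and satisfies three further conditions on the group and the vector space generated by its networks. A regular profile domain must also be *coherent with clones*: any finite list of its profiles has pairwise disjoint copies in the domain, disjoint from all the originals.

Without cancellation, Young [18], Myerson [12] and Pivato [15] obtained representations of neutral consistent rules as scoring rules. In Pivato's version the scores lie in a linearly ordered abelian group.

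All these results use unlimited addition, hence infinitely many potential voters or unbounded capacities. The characterizations on bounded domains by Rubinstein [16], Henriet [11] and Bouyssou [5] use different axioms, including monotonicity.

### New results

Call $G$ *generous* if it is 2-transitive and, for all distinct $x,y,z$, some element of $G$ fixes $x$ and swaps $y$ and $z$. This is generous 2-transitivity in the sense of Neumann [13]. Examples are $\mathrm{Sym}(A)$ and, for $m=q+1$, the group $\mathrm{PGL}_2(q)$, which has only $m(m-1)(m-2)$ elements.

**Theorem 1 (no regularity, minimal symmetry).**

(a) Let $G$ be generous. Let $D$ be any $G$-invariant set of networks closed under addition, or any $G$-invariant set of profiles closed under addition and coherent with clones. Every $G$-neutral, consistent rule on $D$ with cancellation is the restriction of $O$, $I$ or $T$.

(b) If $m\ge3$ and $G$ is not generous, this conclusion fails, both for the set of all networks and for the set of all profiles of linear orders.

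(c) Let $D$ be a permutation-invariant set of networks closed under addition. Every neutral consistent rule on $D$ maximizes the pair (outdegree, indegree) for some translation-invariant total preorder on $\mathbb Q^2$. Hence cancellation can be replaced by the single equation $F(R)=A$, where $R\in D$ is any symmetric network with nonconstant outdegree. If there is no such $R$, cancellation can be dropped.

**Theorem 2 (bounded capacities).** For every $k\ge1$, the trichotomy holds on the set of networks with capacities in $\{0,1,\dots,k\}$.

Our main result concerns finite electorates. Let $B$ be any nonempty permutation-invariant set of ballots. Let $B[n]$ be the set of profiles with ballots in $B$ whose voters form a subset of $[n]=\{1,\dots,n\}$. Let $n_0(B)$ be the least positive integer such that the trichotomy holds on $B[n]$ for all $n\ge n_0(B)$. Its existence is part of the theorem.

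**Theorem 3 (finite electorates).**

(a) Every neutral, consistent rule on $B[n]$ with cancellation agrees with one of $O,I,T$ on the set of all profiles with at most $n/(12m^5)$ voters.

(b) For every $B$ we have $n_0(B)\le 3m^3(2m)^{2m}$, and $\ln n_0(B)\le\frac32m\ln m+\mathcal O(m\ln\ln m)$.

(c) If $B$ contains all linear orders, then
$$\ln n_0(B)=\tfrac32\,m\ln m+\mathcal O(m\ln\ln m).$$

(d) If $B$ is the set of approval ballots, then $\ln n_0(B)=(\frac12+o(1))\,m\ln m$.

Asymptotics are for $m\to\infty$, uniformly in $B$. Part (c) covers linear, weak, partial and top-truncated orders. The counterexamples behind (c) and (d) are anonymous and agree with $O$ on one-voter profiles. So the same asymptotics hold for Young's and Fishburn's characterizations, with faithfulness included. We do not claim that the trichotomy fails for every $n<n_0(B)$.

Theorem 1(a) contains both main theorems of [6]. Theorem 1(c) is a by-product, close in spirit to [15]. To my knowledge, Theorems 1(a,b), 2 and 3 are new.

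### Three observations

We use the following facts for $G$-neutral consistent rules, whenever the sums involved are defined and lie in the domain. Write $G_x$ for the stabilizer of $x$.

**(F1)** Let $G$ be 2-transitive. If $N$ is $G$-fixed, then $F(N)=A$. If $N$ is $G_x$-fixed, then $F(N)$ is $\{x\}$, $A\setminus\{x\}$ or $A$.

**(F2)** If $F(N_1+\dots+N_r)=A$ and the sets $F(N_i)$ have a common element, then they all equal $A$.

**(F3)** If $F(N+Q)=F(N'+Q)=A$, then $F(N)=F(N+N'+Q)=F(N')$.

Fact (F3) is Young's exchange argument [17]. We apply (F2) to sums of permuted copies, in the spirit of the amplification technique of [9].

## 2. Domains closed under addition

In the next two lemmas $G$ is 2-transitive, and $F$ is a $G$-neutral consistent rule on a nonempty network domain $D$ closed under addition. Let $\mathcal N$ be the vector space of all networks. Let $Z\le\mathcal N$ be a $G$-invariant subspace that contains the constant networks and satisfies $F\equiv A$ on $D\cap Z$.

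Let $W$ be the span of the image of $D$ in $\mathcal N/Z$. The $G$-average of any network is constant, so $W$ has no nonzero $G$-fixed vector.

**Lemma 4.** There is a $G$-neutral consistent rule $f$ on $W$ with $F(N)=f(N+Z)$ for all $N\in D$.

*Proof.* For $N\in D$ put $\bar N=\sum_{g\ne1}gN\in D$. Then $N+\bar N$ is constant, so the image $\Lambda$ of $D$ in $W$ is a group. If $N'\in D$ and $N'-N\in Z$, then $N+\bar N$ and $N'+\bar N$ lie in $D\cap Z$, and (F3) gives $F(N)=F(N')$. Thus $F$ descends to $\Lambda$.

Every $w\in W$ has a positive integer multiple $kw\in\Lambda$. Put $f(w)=F(kw)$. By consistency this does not depend on $k$. Both axioms pass to $f$ by taking common multiples. ∎

Fix $o\in A$, and let $U$ be the space of $G_o$-fixed vectors in $W$. For $w\in W$ and $x\in A$, let $u_x(w)\in U$ be the average of $gw$ over all $g\in G$ with $gx=o$. The next lemma is a version, for 2-transitive groups, of the scoring theorems in [12, 15].

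**Lemma 5.** There is a translation-invariant total preorder $\succeq$ on $U$ such that $f(w)$ is the set of $x$ for which $u_x(w)$ is $\succeq$-largest.

*Proof.* Put $u\succeq v$ if $o\in f(u-v)$. This relation is reflexive because $f(0)=A$, and transitive by consistency. It is total: otherwise (F1) gives $f(v)=f(-v)=A\setminus\{o\}$ for some $v\in U$, contradicting (F2).

For $v\in U$ put $v[x]=gv$, where $go=x$. This does not depend on the choice of $g$. By (F1), (F2) and neutrality,
$$f(v[x])=A\ \text{ if } v\sim0,\qquad f(v[x])=A\setminus\{x\}\ \text{ if } v\prec0. \tag{1}$$
The vector $\sum_xv[x]$ is $G$-fixed, hence zero. Let $\pi_y$ denote averaging over $G_y$. By 2-transitivity,
$$\pi_y(v[y])=v[y],\qquad \pi_y(v[x])=-\frac{v[y]}{m-1}\quad(x\ne y).$$

Fix $w$ and write $u_x=u_x(w)$. Then $\pi_xw=u_x[x]$. Also $\sum_xu_x=0$, since this sum is a multiple of the $G$-average of $w$. Put $w'=\frac{m-1}{m}\sum_xu_x[x]$. For every $y$,
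$$\pi_yw'=\frac{m-1}{m}\Big(u_y[y]-\frac1{m-1}\sum_{x\ne y}u_x[y]\Big)=u_y[y]=\pi_yw.$$

Choose $y\in f(w-w')$. The vectors $g(w-w')$, for $g\in G_y$, sum to zero, and $f$ selects $y$ at each of them. By (F2), $f(w-w')=A$, so $f(w)=f(w')$.

Let $u^*$ be a $\succeq$-largest $u_x$. Since $\sum_xu^*[x]=0$, we get
$$f(w)=f\Big(\sum_x(u_x-u^*)[x]\Big).$$
By (1) and consistency, this set is $\{x:u_x\sim u^*\}$. ∎

For any translation-invariant total preorder on a rational vector space, multiplication by a positive rational preserves the sign of a vector. So the only such preorders on $\mathbb Q$ are the usual one, its reverse, and the trivial one.

Let $\sigma_x$ be the skew-symmetric matrix with $\sigma_x(x,y)=1$ for $y\ne x$ and with zeros on pairs avoiding $x$. Its vector of row sums is $me_x-\mathbf 1$.

**Proof of Theorem 1(a).** For networks, let $Z$ be the space of symmetric networks. Identify $\mathcal N/Z$ with the skew-symmetric matrices through $\mu$. Since $G$ is generous, a $G_o$-fixed skew-symmetric matrix vanishes on pairs avoiding $o$ and is constant on the pairs $(o,y)$. Thus $U\subseteq\mathbb Q\sigma_o$. Comparing the sums of row $o$ gives
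$$u_x(\mu_N)=\frac{\delta_N(x)}{m-1}\,\sigma_o .$$
By Lemma 5, $F$ is $O$, $I$ or $T$. (If $U=0$, it is $T$.)

For profiles, suppose $\mu_p=\mu_{p'}$. Choose in $D$ pairwise disjoint copies of the profiles $gp$, $g\in G$, all disjoint from $p$ and $p'$. Let $p''$ be the copy for $g=1$ and let $\bar p$ be the sum of the others. Then $\mu_{\bar p}=-\mu_p$, so cancellation and (F3) give $F(p)=F(p'')=F(p')$.

Hence $F$ descends to the set of networks of profiles in $D$. This set is $G$-invariant. Taking disjoint copies shows that it is closed under addition and that the induced rule is consistent. The other two axioms are inherited directly, so the network case applies. ∎

**Proof of Theorem 1(b).** For $m\ge3$ the swapping condition by itself implies 2-transitivity. So there are distinct $x,y,z$ such that no element of $G_x$ swaps $y$ and $z$. Let $F(N)$ be the set of alternatives $v$ maximizing
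$$t_v(N)=\sum_{g\in G:\ gx=v}\mu_N(gy,gz).$$
These scores are linear in $\mu_N$, and $t_{hv}(hN)=t_v(N)$ for $h\in G$. So $F$ satisfies the three axioms.

Take $N$ whose only positive margin is $\mu_N(y,z)$. Then $t_y(N)=t_z(N)=0<t_x(N)$. Thus $F(N)$ contains neither $y$ nor $z$, whereas $O(N)=\{y\}$ and $I(N)=\{z\}$. Such an $N$ arises from McGarvey's pair of linear orders $y\,z\,a_1\cdots a_{m-2}$ and $a_{m-2}\cdots a_1\,y\,z$. ∎

**Proof of Theorem 1(c).** Let $Z$ be the space of constant networks, which is allowed by (F1). Write $c_N$ for the total capacity of $N$. The linear map
$$\varphi(N)=(\mathrm{out}_N(o),\mathrm{in}_N(o))-\tfrac{c_N}{m}(1,1)$$
vanishes on $Z$.

We check that $\varphi$ is injective on $U$. By averaging and subtracting a constant, each class in $U$ has a representative with capacity $a$ on arcs leaving $o$, capacity $b$ on arcs entering $o$, and $0$ elsewhere. Then $\varphi=0$ means $a=b=(a+b)/m$, which makes the network constant.

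Transfer $\succeq$ to $\varphi(U)$, and extend it to $\mathbb Q^2$ through a linear projection onto $\varphi(U)$. Since
$$\varphi(u_x(N+Z))=(\mathrm{out}_N(x),\mathrm{in}_N(x))-\tfrac{c_N}{m}(1,1),$$
Lemma 5 gives the representation.

In a symmetric network each outdegree equals the corresponding indegree. If $F(R)=A$ for a symmetric $R$ with nonconstant outdegree, then $(1,1)\sim0$, and cancellation follows. If $D$ contains no symmetric network with nonconstant outdegree, the representation gives cancellation directly. ∎

## 3. Bounded capacities

**Proof of Theorem 2.** Let $Q_k$ be the set of integer skew-symmetric matrices with entries in $[-k,k]$. For a skew-symmetric matrix $a$, let $a^+$ be the network given by its positive part, and let $\delta_a$ be its vector of row sums. Put $f(a)=F(a^+)$ for $a\in Q_k$.

Each $N$ in the domain is the sum of $\mu_N^+$ and a symmetric network in the domain. Hence $F(N)=f(\mu_N)$. If $a,b,a+b\in Q_k$, then $a^++b^+$ has capacities at most $k$. Therefore $f$ is neutral and consistent on $Q_k$, and $f(0)=A$.

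We use the standard decomposition of an integer flow into paths and cycles. For $a,b\in Q_k$, it writes $b-a$ as a sum of skew-symmetric unit flows along simple directed cycles and paths, using only arcs on which $b-a$ is positive. Each path starts at a vertex where $\delta_{b-a}>0$ and ends at one where $\delta_{b-a}<0$. When we add these flows to $a$ one at a time, every entry stays between those of $a$ and $b$. So we never leave $Q_k$.

*Cycles.* Let $c$ be a unit cycle flow and let $x\in f(c)$. Some reflection of the cycle, extended by the identity, fixes $x$. It sends $c$ to $-c$, so $x\in f(-c)$, and (F2) gives $f(c)=A$. By flow decomposition, $f(a)$ depends only on $\delta_a$.

*Paths.* Let $e_{xy}$ be the unit flow on the arc $(x,y)$. Every unit path flow from $x$ to $y$ has outcome $f(e_{xy})$. The transposition $(x\,y)$ sends $e_{xy}$ to $-e_{xy}$. So if $f(e_{xy})$ contains a third alternative, or contains both $x$ and $y$, it meets $f(-e_{xy})$ and equals $A$ by (F2). Thus $f(e_{xy})$ is $\{x\}$, $\{y\}$ or $A$. By neutrality the same case holds for all pairs.

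In the third case, flow decomposition gives $f\equiv A$. Replacing $f(a)$ by $f(-a)$ interchanges the first two cases. So it suffices to show that $F=O$ in the first case.

Let $y\in f(a)$, and let $x\ne y$ satisfy $\delta_a(x)\ge\delta_a(y)$. Put $b=(x\,y)a$, so that $x\in f(b)$. The matrix $b-a$ decomposes into cycles and $\delta_a(x)-\delta_a(y)$ paths from $y$ to $x$. If there were such a path, consistency would give $f(b)=\{y\}$, a contradiction. Hence $\delta_a(x)=\delta_a(y)$ and $f(a)=f(b)\ni x$. This proves $f(a)=\arg\max\delta_a$. ∎

## 4. Finite electorates: small profiles

With few voters we cannot sum over all permutations, so we use dihedral groups. Identify a nonempty set $X\subseteq A$ with $\mathbb Z/\ell$. Let $H(X)$ be the list of the $2\ell$ maps $i\mapsto c\pm i$, extended by the identity outside $X$. Repetitions are kept when $\ell\le2$.

The maps in this list form a group that is transitive on $X$, and each occurs equally often. Any two points $i,j\in X$ are swapped by one of them. Hence
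$$\sum_{h\in H(A)}\mu_{hp}=0,\qquad \sum_{h\in H(A\setminus\{x\})}\mu_{hp}=2\delta_p(x)\,\sigma_x. \tag{2}$$

**Proof of Theorem 3(a).** We may assume $n\ge12m^5$.

*Step 1: if $|p|,|p'|\le n/(3m)$ and $\mu_p=\mu_{p'}$, then $F(p)=F(p')$.*

Let $\bar p$ be a sum of copies of the profiles $hp$, where $h$ runs over $H(A)$ with one occurrence of the identity removed. Then $\mu_{\bar p}=-\mu_p$ and $|\bar p|=(2m-1)|p|$. Let $p''$ be another copy of $p$. Since $2m+2\le3m$, there is room in $[n]$ to choose $\bar p$ and $p''$ disjoint from each other and from $p$ and $p'$. Cancellation gives
$$F(p+\bar p)=F(p''+\bar p)=F(p'+\bar p)=A. \tag{3}$$
By (F3), $F(p)=F(p'')=F(p')$.

*Step 2: if $|p|\le n/(3m)$ and $\delta_p=0$, then $F(p)=A$.*

Choose $x\in F(p)$. Take disjoint copies of the profiles $hp$, for $h\in H(A\setminus\{x\})$. By Step 1 and neutrality, their outcomes are the sets $hF(p)$, which all contain $x$. By (2) their sum has zero margins. Now apply cancellation and (F2).

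Call a profile *small* if it has at most $n/(6m^2)$ voters. In particular, profiles with at most $2m^3$ voters are small.

*Step 3: on small profiles, $F(p)$ depends only on $\delta_p$.*

Let $p,p'$ be small with $\delta_p=\delta_{p'}$, and repeat the construction of Step 1. The three profiles in (3) have $\delta=0$ and at most $n/(3m)$ voters. So (3) holds by Step 2, and (F3) applies again.

*Step 4: stars.*

If every ballot in $B$ has $\delta=0$, Step 2 finishes the proof. Otherwise some ballot has both a positive and a negative net outdegree. Permute this ballot and apply (2). We obtain integers $1\le\alpha,\beta\le2(m-1)$ and, for each $y$, profiles $P_y^+,P_y^-$ with $2(m-1)$ voters such that
$$\delta_{P_y^+}=\alpha(me_y-\mathbf1),\qquad \delta_{P_y^-}=-\beta(me_y-\mathbf1).$$
By Step 3 and neutrality, $F(P^\pm_{gy})=gF(P^\pm_y)$ for all permutations $g$. In particular, each of these outcomes is $\{y\}$, $A\setminus\{y\}$ or $A$.

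The sum of $\beta$ copies of $P_y^+$ and $\alpha$ copies of $P_y^-$ has $\delta=0$ and at most $8(m-1)^2\le2m^3$ voters. By (F2), the sets $F(P_y^+)$ and $F(P_y^-)$ are either disjoint or both equal to $A$. So one of the following holds for all $y$:

1. $F(P_y^-)=A\setminus\{y\}$;
2. $F(P_y^+)=A\setminus\{y\}$;
3. $F(P_y^-)=A$.

*Step 5: conclusion.*

Let $|p|\le n/(12m^5)$ and $s=\delta_p$. By Step 2 we may assume $s\ne0$. Put $M=\max_y s(y)$, so $0<M\le(m-1)|p|$.

Let $q$ consist of $M-s(y)$ copies of $P_y^-$ for each $y$, which is $mM$ copies in all. Let $q'$ consist of $m\beta$ copies of $p$. Then $\delta_q=m\beta s=\delta_{q'}$. Both profiles have at most $2m^3|p|$ voters, so they are small. Hence $F(p)=F(q')=F(q)$.

In cases 1 and 3, consistency gives
$$F(q)=\bigcap_{y:\ s(y)<M}F(P_y^-),$$
which is $O(p)$ in case 1 and $A$ in case 3. In case 2, use instead $s(y)-\min s$ copies of $P_y^+$ for each $y$, and $m\alpha$ copies of $p$. The same argument gives $F(p)=I(p)$. ∎

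## 5. The upper bound

For $\Phi\in\{O,I,T\}$, call $p$ *$\Phi$-decomposable* if $p=p_1+p_2$ with $\Phi(p_1)\cap\Phi(p_2)\ne\varnothing$. Every profile with at least two voters is $T$-decomposable. Let $h(B)\ge 1$ be the supremum of the sizes of $O$-indecomposable and $I$-indecomposable profiles with ballots in $B$. Then
$$n_0(B)\le12m^5h(B). \tag{4}$$
Indeed, let $n\ge12m^5h(B)$. By Theorem 3(a), $F$ agrees with some $\Phi$ on all profiles with at most $h(B)$ voters. Every larger profile is $\Phi$-decomposable, so $F=\Phi$ by consistency and induction on the number of voters.

To bound $h(B)$ we use the Steinitz lemma, as Alon and Berman [1] did for regular hypergraphs. We need two published forms. Suppose that $r\ge2$ vectors in $\mathbb R^d$ sum to zero.

- If they have norm at most $1$ in some norm, they can be ordered so that all partial sums have norm at most $d$ (Grinberg and Sevast'yanov [8]).
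- If they have Euclidean norm at most $1$, they can be ordered so that all partial sums have Euclidean norm at most $C(\sqrt d+\sqrt{\ln r})$, for an absolute constant $C$ (Banaszczyk [3], via Chobanyan's transference theorem; see [4]).

A recent preprint [14] announces the bound $C\sqrt d$ in the second statement. We do not use it.

**Lemma 6.** Put $d=m-1$ and $\Delta=2(m-1)$. For an absolute constant $C'$,
$$h(B)\le(2d\Delta+1)^d\qquad\text{and}\qquad h(B)\le\big(C'\Delta\sqrt{m\ln m}\big)^d.$$
For approval ballots, both bounds hold with $\Delta=1$.

*Proof.* Let $p$ be $O$-indecomposable with $\ell$ voters. (For $I$, change all signs.) Fix $x\in O(p)$. If voter $i$ has net outdegrees $\delta_i$, put
$$w_i=(\delta_i(x)-\delta_i(y))_{y\ne x}\in\mathbb Z^d.$$
Then $\|w_i\|_\infty\le\Delta$. For approval ballots the entries are $0$ or $\pm m$, and we divide them by $m$.

The entries of $\sum_iw_i$ lie in $[0,\ell\Delta]$. So $\sum_iw_i=\sum_{j=1}^\ell r_j$ for some $r_j\in\{0,\dots,\Delta\}^d$. Take any ordering of the $2\ell$ vectors $w_i$ and $-r_j$.

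We claim that the $\ell$ partial sums ending at a vector $w_i$ are distinct. Otherwise, the segment between two equal ones has sum zero and contains some, but not all, of the $w_i$. The $w_i$ inside the segment then sum to a sum of vectors $r_j$, which is nonnegative. The same holds for the $w_i$ outside it. So $x$ wins in both groups of voters, contradicting indecomposability.

The first form of the Steinitz lemma, with the maximum norm, now gives $\ell\le(2d\Delta+1)^d$. In particular $\ln(2\ell)=\mathcal O(m\ln m)$.

The second form then places $\ell$ distinct integer points in a Euclidean ball of radius $\rho=\mathcal O(\Delta\sqrt d\sqrt{m\ln m})$. The unit cubes centred at these points lie in the ball of radius $\rho+\sqrt d/2$. The unit ball has volume at most $(2\pi e/d)^{d/2}$, so
$$\ell\le\Big(\sqrt{2\pi e}\,\big(\rho/\sqrt d+\tfrac12\big)\Big)^d .$$
This is the second bound. ∎

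The first bound gives $h(B)\le(2m)^{2m-2}$. Together with (4), Lemma 6 proves Theorem 3(b) and the upper bounds in (c) and (d).

## 6. The lower bounds

**Lemma 7.** Suppose that some $O$-indecomposable profile $p$ with ballots in $B$ has $n\ge2$ voters and $O(p)\ne A$. Then $n_0(B)>n$.

*Proof.* On $B[n]$, let $F(q)=A$ if $q$ is $O$-indecomposable and $|q|=n$. Let $F(q)=O(q)$ otherwise. This rule is anonymous and neutral, and it satisfies cancellation.

If $q=q_1+q_2$, then $F(q_i)=O(q_i)$. If these two sets meet, then $q$ is decomposable, so $F(q)=O(q)$ is their intersection. Thus $F$ is consistent.

The rule differs from $O$ on a copy of $p$. Some ballot of $p$ has $\delta\neq0$, and on that single ballot $F$ differs from $I$ and $T$. ∎

**Proof of the lower bound in Theorem 3(d).** Alon and Vu [2] proved that the largest degree of a regular multi-hypergraph on $r$ vertices with no proper nonempty regular subhypergraph is $r^{(1/2+o(1))r}$. Take an extremal one on $A\setminus\{z\}$, and use its edges as the approval ballots of a profile $p$. Then $|p|\ge m^{(1/2-o(1))m}$ and $O(p)=A\setminus\{z\}$.

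In a decomposition of $p$, each part would have all of $A\setminus\{z\}$ among its winners, so it would be a regular subhypergraph. Hence $p$ is indecomposable, and Lemma 7 applies. ∎

For linear orders we first construct a linear system with only very large nonzero integer solutions. We then express its equations as ties between Borda scores. The use of the Fourier basis to force growth follows Håstad [10] and Alon and Vu [2].

### 6.1 A system with only large solutions

Let $k\ge1$, $b=2^k$, $K\ge2$ and $J=K(b-1)$. The unknowns are $z(j,u)$, for $j\in[K]$ and $u\subseteq[k]$. We call $j$ the *block*. For $\alpha\subseteq[k]$ put
$$\hat z(j,\alpha)=\sum_u(-1)^{|\alpha\cap u|}z(j,u).$$
List the pairs $(j,\alpha)$ with $\alpha\ne\varnothing$ as $(j_t,\alpha_t)$, for $t=1,\dots,J$. Order them by increasing $j$, and within a block by nondecreasing $|\alpha|$. Write $y_t=\hat z(j_t,\alpha_t)$. The system is
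$$\sum_uz(j,u)=0\qquad(1\le j\le K), \tag{5}$$
$$2b\,y_{t-1}-\sum_{u:\ u\cap\alpha_t=\varnothing}z(j_t,u)=0\qquad(2\le t\le J). \tag{6}$$

**Lemma 8.** The system has a nonzero integer solution. Every such solution has $y_1\ne0$ and $\|z\|_1\ge b^{3Kb/2-K-2}$.

*Proof.* There are $Kb-1$ homogeneous equations with integer coefficients in $Kb$ unknowns. This gives existence.

The indicator of $u\cap\alpha=\varnothing$ equals $2^{-|\alpha|}\sum_{\gamma\subseteq\alpha}(-1)^{|\gamma\cap u|}$. Equation (5) says $\hat z(j,\varnothing)=0$. So (6) becomes
$$y_t=2^{|\alpha_t|}\cdot2b\,y_{t-1}-\sum_{\varnothing\ne\gamma\subsetneq\alpha_t}\hat z(j_t,\gamma).$$
The last sum has fewer than $2^{|\alpha_t|}$ terms, each of the form $y_s$ with $s<t$.

If $y_1=0$, then all $y_t$ vanish, and $z=0$ by Fourier inversion. So after a change of sign we may assume $y_1\ge1$. If $1\le y_1\le\dots\le y_{t-1}$, then
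$$y_t\ge2^{|\alpha_t|}(2b-1)y_{t-1}\ge2^{|\alpha_t|}\,b\,y_{t-1}.$$
By induction this holds for all $t\ge2$. Since $\sum_{t\ge2}|\alpha_t|=Kkb/2-1$, we obtain
$$\|z\|_1\ge y_J\ge b^{J-1}2^{Kkb/2-1}\ge b^{3Kb/2-K-2}.\qquad∎$$

### 6.2 Realization by linear orders

**Lemma 9.** If $m\ge K(b+1)+6b+3$, there is an $O$-indecomposable profile $p$ of linear orders with $O(p)\ne A$ and $|p|\ge b^{3Kb/2-K-2}$.

*Proof.* We describe a linear order by its ranks, from $1$ for the worst alternative to $m$ for the best. The rule $O$ maximizes total rank.

*The alternatives.* Choose distinct alternatives

- $a_2,\dots,a_J$;
- pairs $c_i,c_i'$ for $0\le i\le K$;
- one more pair $v,v'$.

At least $6b$ alternatives remain; call them *fillers*. Let $S$ consist of all the $a_t$, $c_i$ and $c_i'$.

*The ballots $L_{j,u}$.* Let $X_t(j,u)$ be the coefficient of $z(j,u)$ in equation (6) with index $t$. It has the form $2b\varepsilon-\eta$, with $\varepsilon\in\{-1,0,1\}$ and $\eta\in\{0,1\}$. Call $a_t$ *active* in block $j$ if $j\in\{j_{t-1},j_t\}$. If $a_t$ is not active in block $j$, then $X_t(j,u)=0$ for all $u$.

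At most $b$ alternatives are active in block $j$. Give them distinct numbers $i_j(t)\in[b]$. Complete them with fillers to a set $A_j$ of $6b$ alternatives. In $L_{j,u}$, give an active alternative $a_t$ the rank
$$2b+2i_j(t)+X_t(j,u)=2b(\varepsilon+1)+(2i_j(t)-\eta).$$
These ranks lie in $[6b]$. They are distinct, because their residues modulo $2b$ determine $i_j(t)$. Give the remaining ranks in $[6b]$ to the fillers in $A_j$.

The alternatives outside $A_j$ take the ranks above $6b$. Arrange them so that the two members of each named pair are adjacent. Put $c_i$ above $c_i'$ if $i\ne j$, and below it if $i=j$. This arrangement depends only on $j$, with one exception: in block $1$, order $v,v'$ within their two positions so that
$$\operatorname{rank}(v)-\operatorname{rank}(v')=(-1)^{|\alpha_1\cap u|}.$$
Write $r_{j,u}$ for the rank function of $L_{j,u}$.

*The ballots $Q,Q'$.* Let $Q$ rank $S$ above $A\setminus S$, with each pair $c_i,c_i'$ adjacent. Put $c_i$ above $c_i'$ exactly when $i\ne0$. Obtain $Q'$ from $Q$ by reversing $S$ and $A\setminus S$ separately. Their rank functions satisfy
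$$r_Q+r_{Q'}=\text{constant}+m\mathbf 1_S.$$

*Scores.* Consider profiles in which each voter is labelled by, and casts, one of the following ballots: $L_{j,u}$, the reverse of $L_{j,u}$, $Q$ or $Q'$. For such a profile define:

- $z(j,u)$, the number of voters labelled $L_{j,u}$ minus the number labelled by its reverse;
- $\zeta_j=\sum_uz(j,u)$ for $j\in[K]$;
- $\zeta_0=\#Q-\#Q'$.

Up to an additive constant, the total rank of $x$ is
$$\theta(x)+m\cdot\#Q'\cdot\mathbf 1_S(x),\qquad\text{where }\ \theta(x)=\zeta_0r_Q(x)+\sum_{j,u}z(j,u)r_{j,u}(x). \tag{7}$$

*Claim: all alternatives in $S$ are tied if and only if $\zeta_0=0$ and $z$ solves (5) and (6). In that case the total ranks of $v$ and $v'$ differ by $y_1$.*

Put $\zeta=\sum_{j=0}^K\zeta_j$. Then $\theta(c_i)-\theta(c_i')=\zeta-2\zeta_i$. If all these differences vanish, summing them gives $(K-1)\zeta=0$. Since $K\ge2$, every $\zeta_i$ is then zero.

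Now suppose that all $\zeta_i$ are zero. Then terms of $r_{j,u}(x)$ that do not depend on $u$ contribute nothing to $\theta(x)$. Therefore
$$\theta(c_i)=\theta(c_i')=0,\qquad \theta(a_t)=\sum_{j,u}X_t(j,u)z(j,u),\qquad \theta(v)-\theta(v')=y_1.$$
The middle expression is the left side of (6). This proves the claim.

*The indecomposable profile.* Realize a nonzero integer solution of (5) and (6) using the ballots $L_{j,u}$ and their reverses. Add equally many voters labelled $Q$ and $Q'$. By (7), if we add enough of them, the winner set is exactly $S$.

Decompose this profile repeatedly, keeping the labels, until all pieces are $O$-indecomposable. By consistency of $O$, the winner set of every piece contains $S$. By the claim, the vector $z$ of every piece solves (5) and (6).

These vectors sum to the nonzero solution we started with, so some piece $p$ has $z\ne0$. By Lemma 8,
$$|p|\ge\|z\|_1\ge b^{3Kb/2-K-2}.$$
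Also $y_1\ne0$ for this piece, so $v$ and $v'$ are not tied and $O(p)\ne A$. ∎

**Proof of the lower bound in Theorem 3(c).** For large $m$, choose a power of two $b$ with $m/(2\ln m)<b\le m/\ln m$, and put
$$K=\Big\lfloor\frac{m-6b-3}{b+1}\Big\rfloor.$$
Then $2\le K=\mathcal O(\ln m)$, $Kb=m-\mathcal O(m/\ln m)$ and $\ln b=\ln m-\mathcal O(\ln\ln m)$. Lemmas 7 and 9 give
$$\ln n_0(B)\ge\big(\tfrac32Kb-K-2\big)\ln b=\tfrac32m\ln m-\mathcal O(m\ln\ln m).$$
This matches part (b) and completes the proof of Theorem 3. ∎

## References

1. N. Alon, K. A. Berman, Regular hypergraphs, Gordon's lemma, Steinitz' lemma and invariant theory, *J. Combin. Theory A* 43 (1986), 91–97.
2. N. Alon, V. H. Vu, Anti-Hadamard matrices, coin weighing, threshold gates and indecomposable hypergraphs, *J. Combin. Theory A* 79 (1997), 133–160.
3. W. Banaszczyk, On series of signed vectors and their rearrangements, *Random Structures Algorithms* 40 (2012), 301–316.
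4. N. Bansal, A. Nikolov, *Discrepancy Theory: An Algorithmic and Geometric Perspective*, arXiv:2608.00140.
5. D. Bouyssou, Ranking methods based on valued preference relations: a characterization of the net flow method, *European J. Oper. Res.* 60 (1992), 61–67.
6. D. Bubboloni, M. Gori, A generalization to networks of Young's characterization of the Borda rule, arXiv:2211.06626.
7. P. C. Fishburn, Symmetric and consistent aggregation with dichotomous voting, in *Aggregation and Revelation of Preferences*, North-Holland, 1979.
8. V. S. Grinberg, S. V. Sevast'yanov, Value of the Steinitz constant, *Funct. Anal. Appl.* 14 (1980), 125–126.
9. B. Hansson, H. Sahlquist, A proof technique for social choice with variable electorate, *J. Econom. Theory* 13 (1976), 193–200.
10. J. Håstad, On the size of weights for threshold gates, *SIAM J. Discrete Math.* 7 (1994), 484–492.
11. D. Henriet, The Copeland choice function: an axiomatic characterization, *Soc. Choice Welf.* 2 (1985), 49–64.
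12. R. B. Myerson, Axiomatic derivation of scoring rules without the ordering assumption, *Soc. Choice Welf.* 12 (1995), 59–74.
13. P. M. Neumann, Generosity and characters of multiply transitive permutation groups, *Proc. London Math. Soc.* 31 (1975), 457–481.
14. OpenAI, The Euclidean Steinitz–Bergström theorem, preprint, github.com/openai/math, 2026.
15. M. Pivato, Variable-population voting rules, *J. Math. Econom.* 49 (2013), 210–221.
16. A. Rubinstein, Ranking the participants in a tournament, *SIAM J. Appl. Math.* 38 (1980), 108–111.
17. H. P. Young, An axiomatization of Borda's rule, *J. Econom. Theory* 9 (1974), 43–52.
18. H. P. Young, Social choice scoring functions, *SIAM J. Appl. Math.* 28 (1975), 824–838.
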